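\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{exa}[theo]{Example}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\skw}{\operatorname{skew}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The quasiconvex envelope of the squared distance to $\SO(3)$ when the two largest principal stretches are close}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relaxation of the one-well energy $W(F)=\dist^2(F,\SO(3))$, which is a known open problem. Let $\lambda_1\ge\lambda_2\ge|\lambda_3|$ be the signed singular values of $F$. For $\lambda_1\ge 8/9$, $\lambda_1-\lambda_2\le 1/10$ and arbitrary $\lambda_3$, we prove that the quasiconvex envelope is
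\[
QW(F)=W(F)-\bigl(\delta(\lambda_1-\lambda_2)-\lambda_2-\lambda_3\bigr)_+^2 ,
\]
where $\delta$ is given by the Lambert function. In this range laminates are optimal, and we obtain the exact compression at which microstructure sets in. It follows that $QW$ is not semialgebraic, in contrast to the planar case. The lower bound superposes three families of integral inequalities for truncated minors. We do not determine $QW$ on the whole matrix space.
\end{abstract}

{\small\noindent\textbf{Keywords:} quasiconvex envelope, one-well problem, Biot energy, laminates, null Lagrangians, signed singular values.

\noindent\textbf{AMS subject classification:} 49J45, 74B20, 74G65, 74N15.}

\tableofcontents

\section{Introduction}

\subsection{The problem}

This paper is devoted to the following question.

\begin{prob}\label{prob}
Let $W(F):=\dist^2(F,\SO(3))$ for $F\in\R^{3\times3}$. Compute the quasiconvex envelope
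\[
QW(F)=\inf_{\varphi\in C^\infty(\mathbb T^3;\R^3)}\int_{\mathbb T^3}W(F+\nabla\varphi),\qquad \mathbb T^3:=\R^3/\mathbb Z^3 .
\]
\end{prob}

We write $\ip XY:=\tr(X^TY)$, $|X|$ for the Frobenius norm, $\|X\|$ for the operator norm and $r_+:=\max(r,0)$. The rank-one convex envelope $RW$ satisfies $QW\le RW\le W$; see \cite{Dac}.

Every $X\in\R^{3\times3}$ has the form $R_1\diag(x_1,x_2,x_3)R_2$ with $R_1,R_2\in\SO(3)$ and $x_1\ge x_2\ge|x_3|$. The $x_i$ are its \emph{signed singular values}. If $A$ has signed singular values $a_i$, the signed von Neumann inequality \cite{Ros,DM} states that
\begin{equation}\label{vN}
\ip AX\le\sum_ia_ix_i=(a_1-a_2)x_1+\tfrac{a_2+a_3}2(x_1+x_2+x_3)+\tfrac{a_2-a_3}2(x_1+x_2-x_3).
\end{equation}
In particular,
\[
h(X):=\max_{R\in\SO(3)}\ip RX=x_1+x_2+x_3,\qquad W(F)=|F|^2-2h(F)+3 .
\]
We denote the elementary symmetric polynomials by $e_k(x)$ and put $e_2(X):=\tr\cof X$ for matrices.

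\subsection{Previous results}

The planar version of Problem~\ref{prob} was solved by \v Silhav\'y \cite{Sil}, and again by Dolzmann \cite{Dol}. The envelope of $\dist^2(F,\SO(2))$ is the polyconvex function
\[
\bigl(\sqrt{|F|^2+2\det F}-1\bigr)_+^2+1-2\det F .
\]
The effect of a determinant constraint in the plane is analysed in \cite{MGK}.

In dimension three, the problem is recorded as open by Martin, Ghiba and Neff \cite[Section A.2.3]{MGN}. It is known that $QW\ge cW$ for some $c>0$ \cite{Zha}, and that $QW=W$ near $\SO(3)$; see \cite{FJM,CDKM}. We have not found in the literature an exact value of $QW$ at any matrix where $QW<W$.

Let $\delta:[0,\infty)\to(1,\frac43]$ solve $\delta'=2/\delta-2$ with $\delta(0)=\frac43$. Equivalently,
\begin{equation}\label{delta}
(\delta(u)-1)\,e^{\delta(u)-1}=\tfrac13e^{1/3-2u},
\end{equation}
so that $\delta(u)-1$ is the Lambert function of the right-hand side.

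\begin{main}
Let the signed singular values of $F$ satisfy $\lambda_1\ge\frac89$ and $\lambda_1-\lambda_2\le\frac1{10}$. Then
\begin{equation}\label{formula}
QW(F)=RW(F)=\sum_{i=1}^3(\lambda_i-1)^2-\bigl(\delta(\lambda_1-\lambda_2)-\lambda_2-\lambda_3\bigr)_+^2 .
\end{equation}
\end{main}

This solves Problem~\ref{prob} on an unbounded set which contains $\SO(3)$ in its interior and includes an unbounded open subset of $\{QW<W\}$. It is not a solution for all $F$. We describe what remains in Section~\ref{sec:end}.

\subsection{Solution strategy and related techniques}

The upper bound comes from a laminate of infinite order which always splits the smallest diagonal entry. Cyclic constructions of this kind are familiar from polycrystals \cite{NM}. The splitting rule, and the Lambert function it produces, have a counterpart in the optimal search problem of \cite{KSV}.

Most of the work lies in the lower bound. We use integrands which equal a combination of minors on one region and grow linearly outside it. Truncated minors on symmetric matrices go back to \v Sver\'ak \cite{Sve} and Faraco and Zhong \cite{FZ}. For general planar gradients we rely on the recent theorem of Agazzi et al.\ which settled Iwaniec's conjecture.

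\begin{theo}[{\cite[Theorem 1]{Ag}}]\label{thm:L}
For $A\in\R^{2\times2}$, let $L(A):=\det A$ if $\|A\|\le1$, and $L(A):=\max_{R\in\SO(2)}\ip RA-1$ otherwise. Then $\int_{\mathbb T^2}L(A+\nabla\varphi)\ge L(A)$ for all $A$ and all $\varphi\in C^\infty(\mathbb T^2;\R^2)$.
\end{theo}

The proof in \cite{Ag} projects one scalar component of the map onto a gradient constraint and obtains a sign from translation invariance. We borrow this idea in a penalized, vector-valued form. It yields inequalities for a truncated $3\times3$ determinant and a truncated $e_2$. We then superpose the three types of inequality, with weights chosen so that their sum lies below $W$ and is sharp on the laminate.

\subsection{Mechanical interpretation}

For $\det F>0$, $W$ is the Biot energy $|\sqrt{F^TF}-I|^2$. Its extension to all matrices is the simplest frame-indifferent energy with a single well. Formula \eqref{formula} covers compression of any strength in one direction, provided the two transverse stretches are comparable, for instance both in $[0.95,1.05]$. The homogeneous state is then a global minimizer exactly as long as $\lambda_2+\lambda_3\ge\delta(\lambda_1-\lambda_2)$. No constraint on $\det(F+\nabla\varphi)$ is imposed, and the optimal microstructures do reverse orientation.

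\medskip
{\it The remaining sections are arranged as follows. Section~\ref{sec:upper} normalizes the energy and constructs the laminate. Section~\ref{sec:int} proves the three integral inequalities, and Section~\ref{sec:comp} compares their superposition with the energy. Section~\ref{sec:main} deduces the Main Theorem, and Section~\ref{sec:end} lists the cases left open.}

\section{An upper bound by lamination}\label{sec:upper}

We pass to $X:=-\frac98F$ and $V(X):=\frac{81}{64}W(F)$. The signed singular values of $X$ are $x=\frac98(\lambda_1,\lambda_2,-\lambda_3)$, and
\[
V(X)=v(x):=(x_1-\tfrac98)^2+(x_2-\tfrac98)^2+(x_3+\tfrac98)^2 .
\]
We regard $v$ as a polynomial on $\R^3$. Throughout, we abbreviate
\[
u:=x_1-x_2,\qquad \mu:=x_2-x_3,\qquad P(r):=r_+\,(r+\mu).
\]
Put $d(u):=\frac98\delta(\frac89u)\in(\frac98,\frac32]$ and $y:=\frac9{2d}-3\in[0,1)$. The equation for $\delta$ becomes
\begin{equation}\label{ode}
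y'=(1-y)\bigl(1+\tfrac y3\bigr)^2,\qquad y(0)=0,\qquad K(u):=\int_0^uy=u+2d(u)-3 .
\end{equation}
Finally, define
\[
q(x):=e_2(x)-\tfrac34e_1(x)+\tfrac{99}{64},\qquad J(u,\mu):=\mu K(u)+2\int_0^uK=\int_0^\infty y'(s)P(u-s)\,ds .
\]

\begin{lem}\label{lem:id}
For all $x\in\R^3$ with $x_1\ge x_2$,
\begin{equation}\label{id}
v-q=u^2+u(\mu-\tfrac32)+(\mu-\tfrac32)^2=J(u,\mu)+(\mu-d(u))^2 .
\end{equation}
\end{lem}

\begin{proof}
The first identity follows by expanding. Subtracting $(\mu-d)^2$ leaves $\mu K+u^2-\frac32u+\frac94-d^2$. The part without $\mu$ vanishes at $u=0$. Its derivative is $2K$, because $dd'=\frac94-2d$.
\end{proof}

\begin{lem}[Lamination]\label{lem:upper}
For every $X$ we have $RV(X)\le v(x)-(d(u)-\mu)_+^2$.
\end{lem}

\begin{proof}
The function $g(x):=RV(\diag x)$ is symmetric and separately convex, and $0\le g\le v$ on $\R^3$. The function $f:=q+J$ is affine in $x_3$ and equals $v$ where $\mu=d(u)$. Hence it suffices to prove $g\le f$ for $\mu=0$. Convexity in $x_3$ then gives the same for $0\le\mu\le d(u)$.

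First let $u=0$ and put $D(t):=(g-q)(t,t,t)\le\frac94$. For $\epsilon>0$, write $t=\theta(t+\epsilon)+(1-\theta)(t-\frac32)$ and split the three coordinates one after another. Each of the three points split off has one coordinate $t-\frac32$ and the others in $\{t,t+\epsilon\}$. There $g-q\le\epsilon^2$, by symmetry and \eqref{id}. Since $q$ is separately affine,
\[
D(t)\le\theta^3D(t+\epsilon)+(1-\theta^3)\epsilon^2 .
\]
Iteration gives $D\le\epsilon^2$, and so $D\le0$.

Now fix $x_1$, let $t=x_1-u$ and put $\Delta(u):=(g-f)(x_1,t,t)$. Take $0<\epsilon\le\min(u,1)$. Split $(x_1,t,t)$ into $(x_1,t,t-d(u))$, where $g\le f$, and $(x_1,t,t+\epsilon)$. Exchanging the last two entries of the latter point preserves $g$ and changes $f$ by
\[
J(u-\epsilon,\epsilon)-J(u,-\epsilon)=O(\epsilon^2).
\]
Split $(x_1,t+\epsilon,t)$ into $(x_1,t+\epsilon,t+\epsilon-d(u-\epsilon))$, where again $g\le f$, and $(x_1,t+\epsilon,t+\epsilon)$. We obtain $\Delta(u)\le\Delta(u-\epsilon)_++O(\epsilon^2)$, locally uniformly in $u$. Letting $\epsilon\to0$ gives $\Delta(u)\le\Delta(0)_+=0$.
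\end{proof}

\section{Integral inequalities for truncated minors}\label{sec:int}

In the integrals below, $X=\bar X+\nabla\varphi$ with a constant matrix $\bar X$ and $\varphi\in C^\infty(\mathbb T^3;\R^3)$. The quantities $x_i$, $u$, $\mu$ and $P$ refer to the pointwise value of $X$. Integrals without limits are taken over $\mathbb T^3$.

\begin{lem}[Truncation lemma]\label{lem:trunc}
Let $C\subset\R^{3\times3}$ be compact and convex, with $\bar X\in C$. Let $N_1,N_2$ be linear combinations of minors, let $\kappa\ge0$, and put
\[
E(X,G):=N_1(G)+\ip{DN_2(G)+\kappa G}{X-G}.
\]
Suppose that $\Psi$ is continuous, that $\Psi\ge N_1$ on $C$, and that $\Psi(X)\ge E(X,G)$ for all $X\in\R^{3\times3}$ and $G\in\partial C$. Then $\int\Psi(X)\ge N_1(\bar X)$.
\end{lem}

\begin{proof}
For $\epsilon>0$, let $\zeta$ minimize
\[
\int|\zeta-\varphi|^2+\epsilon^{-1}\dist^2(\bar X+\nabla\zeta,C)
\]
over $W^{1,2}(\mathbb T^3;\R^3)$. Put $G:=\bar X+\nabla\zeta$, let $\hat G$ be its nearest point in $C$, and set $U:=(G-\hat G)/\epsilon$. Then $\operatorname{div}U=\zeta-\varphi$, and comparison with $\zeta=0$ gives $\epsilon\int|U|^2\le\int|\varphi|^2$.

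The map $G\mapsto G-\hat G$ is firmly nonexpansive. Hence difference quotients satisfy $\epsilon|D^\tau U|^2\le\ip{D^\tau U}{D^\tau G}$. Test the equation with $-D^{-\tau}D^\tau\zeta$, let $\tau\to0$ and sum over the three directions. This shows that $U\in W^{1,2}$ and
\begin{equation}\label{sign}
0\le\epsilon\int|\nabla U|^2\le\int\ip{\nabla\varphi-\nabla\zeta}{\nabla\zeta}=\int\ip G{X-G}\le\frac14\int|\nabla\varphi|^2 .
\end{equation}
By the Sobolev embedding, $G-\hat G=\epsilon U\to0$ in $L^6$ as $\epsilon\to0$.

On $\{U\neq0\}$ we have $\hat G\in\partial C$. Almost everywhere on $\{U=0\}$ we have $\operatorname{div}U=0$, hence $\zeta=\varphi$, and hence $\hat G=G=X$. In both cases $\Psi(X)\ge E(X,\hat G)$.

Minors are null Lagrangians, so $\int N_1(G)=N_1(\bar X)$ and $\int\ip{DN_2(G)}{X-G}=0$. Together with \eqref{sign}, this gives $\int E(X,G)\ge N_1(\bar X)$. Finally, $E$ is at most cubic and $\hat G$ is bounded, so $E(X,G)-E(X,\hat G)\to0$ in $L^1$.
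\end{proof}

\subsection{The determinant}

For $t>0$, put $\Pi_t:=\prod_i\min(x_i,t)$ and
\begin{align*}
I_t&:=t^2\sum_i(x_i-t)_++\Pi_t,\\
\varepsilon_t&:=\Bigl(-\frac{\Pi_t}{t^2}-\frac t2\Bigr)_++(-x_3-t)_++\frac12\bigl(x_1-\max(x_2,t)-t\bigr)_+ .
\end{align*}

\begin{lem}\label{lem:det}
If $h(\bar X)\le3t$ and $h(-\bar X)\le4t$, then $\int(I_t+t^2\varepsilon_t)\ge\det\bar X$.
\end{lem}

\begin{proof}
By scaling, we may take $t=1$. We apply Lemma~\ref{lem:trunc} with $\Psi=I_1+\varepsilon_1$, $N_1=\det$, $N_2=\frac12\det$, $\kappa=\frac12$ and
\[
C:=\{G: h(G)\le3,\ h(-G)\le4\}.
\]

We first check that $\det\le I_1$ on $C$. For $x_1\le1$ there is equality. For $x_2\le1\le x_1$ the difference is $(x_1-1)(1-x_2x_3)\ge0$. For $x_2\ge1$, let $s:=x_1+x_2-2$. Then the difference is $s-x_3(x_1x_2-1)$. It is nonnegative because $x_3\le1-s$ and $0\le x_1x_2-1\le s+s^2/4$.

Now let $G\in\partial C$ have signed singular values $g_i$. Then $1\le g_1$ and $g_3\le1$. Put $m_i:=g_i+g_jg_k$ for $\{i,j,k\}=\{1,2,3\}$, and $c_G:=-g_1g_2g_3-|g|^2$. Let $a_i$ be the signed singular values of $\diag(m)$, which are those of $G+\cof G$. By \eqref{vN},
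\[
2E(X,G)=\ip{G+\cof G}X+c_G\le\sum_ia_ix_i+c_G .
\]
We show that the right-hand side is at most $2\Psi$.

If $x_2<1$, replace $x$ by $(\max(x_1,1),1,\Pi_1)$. This leaves $\Psi$ unchanged. It does not decrease $x_1$ or $x_1+x_2\pm x_3$, since $1\pm rs\ge r\pm s$ for $|r|,|s|\le1$. By \eqref{vN}, it does not decrease $\sum a_ix_i$. We may therefore assume $x_2\ge1$, and the claim becomes
\begin{equation}\label{goal}
\sum_ia_ix_i+c_G\le4(x_2-1)+2u-1+2(x_3+\tfrac12)_++2(-1-x_3)_++(u-1)_+ .
\end{equation}

\medskip\noindent\textbf{Case 1:} $g_3<-1$. Then $h(-G)=4$. Write $g_1=2-e$ and $g_2-g_3=2+e$ with $0<e\le\frac23$. Put $\pi:=-g_2g_3$, so that $1+e\le\pi\le(2+e)^2/4$. We have
\[
|m_1|=|g_1-\pi|\le1,\qquad |m_2|+|m_3|=(1-e)(2+e)\le2,
\]
and $c_G=(g_1+2)\pi-g_1^2-(2+e)^2$. The sum $\sum|m_i|+c_G$ increases with $\pi$. Therefore
\[
\sum|m_i|+c_G\le|1-2e-e^2/4|-2+2e-3e^2\le-1 .
\]
Thus $\sum a_ix_i+c_G\le x_2\sum|m_i|+2u+c_G\le3(x_2-1)+2u-1$, which implies \eqref{goal}.

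\medskip\noindent\textbf{Case 2:} $g_3\ge-1$. The identities
\[
m_1\pm m_2=(g_1\pm g_2)(1\pm g_3),\qquad m_3\pm m_2=(g_2\pm g_3)(g_1\pm1)
\]
show that $|m_2|\le\min(m_1,m_3)$. With $M:=\max(m_1,m_3)$, we get
\[
\sum a_ix_i=x_2(m_1+m_3)+x_3m_2+uM .
\]
Put $p:=g_1+g_3$, $n:=g_1-g_3$ and $\gamma:=g_2-1$. Then $p\le2-\gamma$ and $n\le3-\gamma$, with equality in at least one of these. Moreover, $-1\le\gamma\le\frac34$ and $|\gamma|\le n\le4+\gamma$. It follows that
\[
m_1+m_3=p(2+\gamma)\le4,\qquad|m_2|\le2,\qquad M=\tfrac12\bigl(p(2+\gamma)+n|\gamma|\bigr)\le3 .
\]
Define $\Theta(\omega,\sigma):=m_1+m_3+\omega m_2+\sigma(M-2)+c_G+1$. By the last three bounds, \eqref{goal} follows from $\Theta(\omega,\sigma)\le0$, where $\sigma=\min(u,1)$ and $\omega$ is the point of $[-1,-\frac12]$ nearest to $x_3$. Since $\Theta$ is affine, it is enough to treat $\omega\in\{-1,-\frac12\}$ and $\sigma\in\{0,1\}$. Explicitly,
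\[
\Theta=p(2+\gamma)+\omega(1+\gamma)-2\gamma-\gamma^2-\frac{p^2}4(3+\gamma-\omega)-\frac{n^2}4(1+\omega-\gamma)+\sigma(M-2).
\]

\smallskip\noindent\textbf{Case 2a:} $p=2-\gamma$. Here $M-2=\frac12(n|\gamma|-\gamma^2)\ge0$, so only $\sigma=1$ matters. We find
\begin{align*}
4\Theta(-\tfrac12,1)&=-(\tfrac{19}2+\gamma)\gamma^2-n^2(\tfrac12-\gamma)+2n|\gamma|,\\
4\Theta(-1,1)&=-(10+\gamma)\gamma^2+n^2\gamma+2n|\gamma|-4 .
\end{align*}
For $\gamma\le\frac38$, the first expression is nonpositive because $2n|\gamma|\le n^2/8+8\gamma^2$. For $\gamma\ge\frac38$, it increases with $n\in[0,3-\gamma]$ and equals $-\frac92(2\gamma-1)^2$ at $n=3-\gamma$.

For $\gamma\le0$, the second expression is at most $|\gamma|(2n-n^2)-4<0$. For $\gamma\ge0$, it is at most its value at $n=3-\gamma$, which is $-18\gamma^2+15\gamma-4<0$.

\smallskip\noindent\textbf{Case 2b:} $n=3-\gamma$. Then $g_3\le-\frac12$, and so $\gamma\ge-\frac12$. Let $\Theta_\omega$ be the maximum of $\Theta(\omega,0)$ over all $p\in\R$. We have
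\begin{align*}
\Theta_{-1}&=\gamma^2\Bigl(\frac1{4(4+\gamma)}-\frac52+\frac\gamma4\Bigr)\le-2\gamma^2,\\
\Theta_{-1/2}&=\frac9{14+4\gamma}-\frac98+\frac32\gamma-\frac{21}8\gamma^2+\frac{\gamma^3}4\le-\frac38+\frac32\gamma-\frac94\gamma^2<0 .
\end{align*}
This settles $\sigma=0$.

For $\sigma=1$, the maximum over $p\in\R$ is attained at $p^*=3(2+\gamma)/(3+\gamma-\omega)$. If $p^*\ge2-\gamma$, then $\Theta$ is bounded by its value at $p=2-\gamma$, which was estimated in Case 2a. This applies when $\omega=-1$ and $\gamma\ge\frac38$, and when $\omega=-\frac12$ and $\gamma\ge\frac14$. In the remaining cases we use
\[
\Theta(\omega,1)\le\Theta_\omega+\frac{5(2+\gamma)^2}{4(3+\gamma-\omega)}+\frac{(3-\gamma)|\gamma|}2-2 .
\]
For $\omega=-1$, the second term is at most $\frac{13}8$, and the first and third add up to at most $\frac32(|\gamma|-\gamma^2)\le\frac38$. For $\omega=-\frac12$, the second term is at most $\frac{27}{16}$, and the first and third add up to at most $\frac14$. In both cases $\Theta\le0$.
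\end{proof}

\subsection{A planar minor}

\begin{lem}\label{lem:planar}
Let $\bar X=\diag(\bar x)$ with $|\bar x_2|,|\bar x_3|\le t$, where $t>0$. Then
\[
\int\bigl(t\,h(X)+P(t-x_2)\bigr)\ge t\tr\bar X+(t-\bar x_2)(t-\bar x_3).
\]
\end{lem}

\begin{proof}
Let $X'$ be the lower right $2\times2$ block of $X$, and put
\[
\Lambda(X):=t^2L(X'/t)+tX_{11}+t^2 .
\]
Apply Theorem~\ref{thm:L} on each plane on which the first spatial coordinate is constant. This gives $\int\Lambda(X)\ge\Lambda(\bar X)$, which is the stated right-hand side. It remains to prove that $\Lambda(X)\le t\,h(X)+P(t-x_2)$.

If $\|X'\|\ge t$, then $\Lambda(X)\le t\,h(X)$, as we see by testing $h$ with block-diagonal rotations. If $\|X'\|<t$, then $\Lambda(X)=Z_{11}+t^2$ with $Z:=tX+\cof X$. Up to sign, the singular values of $Z$ are $z_i=tx_i+x_jx_k$, and
\[
z_i^2-z_j^2=(x_i^2-x_j^2)(t^2-x_k^2).
\]
For $x_2\le t$ we obtain $Z_{11}+t^2\le z_1+t^2=t\,h(X)+P(t-x_2)$.

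Let $x_2>t$. By continuity, we may assume that the $z_i^2$ are distinct, and we may take $X$ to maximize $\Lambda$ on its $\SO(3)\times\SO(3)$ orbit. Suppose that $\|X'\|<t$. Then $X$ is a critical point of $Z_{11}$ on the orbit, so $Z_{1j}=Z_{j1}=0$ for $j=2,3$. The singular values of $Z$ are simple, and $X$ has the same singular vectors. Hence $X$ is also block-diagonal, with blocks of sizes one and two. This forces $\|X'\|\ge x_2>t$, a contradiction.
\end{proof}

\subsection{The second invariant}

\begin{lem}\label{lem:e2}
Let $0<t\le1$ and $G_t:=\diag(1,t,t)$. Suppose that $\bar Y:=\bar X-G_t$ is diagonal, with $-5\le\tr\bar Y\le0$ and $|\bar Y|\le7$. Then
\[
\int\bigl(5h(X)+P(t+1-x_1-x_2)\bigr)\ge5\tr\bar X+e_2(\bar Y).
\]
\end{lem}

\begin{proof}
Put $c:=\tr G_t\le3$ and $Y:=X-G_t$. For a matrix $S$, let
\[
\alpha:=1+\tfrac15\tr S,\qquad \beta:=\tfrac15\|S-S^T\|,\qquad B_S:=\alpha I+\tfrac15(S-S^T).
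\]
The set
\[
C:=\bigl\{S:\ \sqrt{\alpha^2+\beta^2}\le\tfrac12(1+\alpha),\ |S|\le7\bigr\}
\]
is compact and convex, and it contains $\bar Y$. Its first condition reads $4\beta^2\le(1-\alpha)(1+3\alpha)$, and it implies $-\frac13\le\alpha\le1$. The signed singular values of $B_S$ are $\sqrt{\alpha^2+\beta^2}$ (twice) and $\alpha$. Hence \eqref{vN} gives $\ip{B_S}X\le h(X)$ for $S\in C$.

We apply Lemma~\ref{lem:trunc} to the field $Y$, with $N_1=N_2=e_2+5\tr$, $\kappa=1$ and
\[
\Psi:=5h(X)-5c+P(t+1-x_1-x_2).
\]
Since $De_2(S)=(\tr S)I-S^T$, we have
\[
E(Y,S)=5\ip{B_S}X-5\alpha c-\bigl(e_2(S)+|S|^2\bigr).
\]
Thus $E\le\Psi$ holds as soon as $e_2(S)+|S|^2\ge15(1-\alpha)$. On $\{|S|=7\}$, this follows from $e_2(S)+|S|^2\ge|S|^2/2$. On the rest of $\partial C$,
\begin{align*}
e_2(S)+|S|^2&\ge\tfrac23(\tr S)^2+\tfrac32|\skw S|^2\\
&=\tfrac{50}3(1-\alpha)^2+\tfrac{75}{16}(1-\alpha)(1+3\alpha)\ge\tfrac{75}4(1-\alpha).
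\end{align*}

It remains to show that $N_1(Y)\le\Psi$ for $Y\in C$. With $\alpha,\beta$ now taken at $Y$,
\[
e_2(Y)\le\tfrac13(\tr Y)^2+\tfrac12|\skw Y|^2=\tfrac{25}3(1-\alpha)^2+\tfrac{25}4\beta^2\le25(1-\alpha).
\]
So $N_1(Y)\le0$, which suffices if $h(X)\ge c$.

Let $h(X)<c$. Up to a constant, $N_1(Y)$ equals $\tr\bigl((4-t)X+\cof X\bigr)+(1-t)X_{11}$. The numbers $(4-t)x_i+x_jx_k$ have the pairwise sums $(x_i+x_j)(4-t+x_k)$. These are nonnegative because $|x_k|\le h(X)<3$. Hence the sum of the three numbers is $h((4-t)X+\cof X)$. Since also $X_{11}\le x_1$, we obtain
\[
N_1(Y)\le e_2(\diag(x)-G_t)+5h(X)-5c .
\]
With $\xi:=x_1-1$ and $r:=t-x_2$,
\[
e_2(\diag(x)-G_t)=(r-\xi)(r-\xi+\mu)-\xi^2 .
\]
This is at most $P(r-\xi)$ unless both factors are negative. In that case $0<2\xi-2r-\mu\le\xi$, since $h(X)<c$. The product is then at most $\xi^2/4$, and the bound holds again.
\end{proof}

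\section{Comparison of the superposed integrand with the energy}\label{sec:comp}

We now choose the weights. Let
\[
a:=1-y',\qquad b:=y'-a=1-2a,\qquad \rho_0:=\tfrac9{80}.
\]
By \eqref{ode}, $y'$ is decreasing, $y(s)\le s$, and $a=\frac y3+\frac59y^2+\frac19y^3$. Consequently,
\begin{equation}\label{a}
0\le a(s)\le\tfrac13s+\tfrac23s^2,\qquad a\le\tfrac1{20}\ \text{ on }[0,\rho_0],\qquad b\ge\tfrac34\ \text{ on }[0,\tfrac14].
\end{equation}
The function $k:=1/(1-y)$ satisfies $k'\ge(5k-2)/3$, so $k\ge\frac25+\frac35e^{5s/3}$. Using also $d>\frac98$, we get
\begin{equation}\label{y}
\frac1{1-y(s)}\ge1+s+\frac56s^2,\qquad K(s)\ge s-\frac34 .
\end{equation}
The inverse of $y$ is the convex function
\begin{equation}\label{inv}
\mathfrak s(Y)=\frac9{16}\log\frac{3+Y}{3(1-Y)}+\frac{3Y}{4(3+Y)} .
\end{equation}
Since $\mathfrak s(\frac34)>1$, we have $y'\ge\frac13$ on $[0,1]$.

For $x_1\ge x_2\ge|x_3|$, put $\xi:=x_1-1$ and $z:=1-x_2\le1$, so that $u=z+\xi$. For $0\le\rho\le\frac14$, define
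\[
B_\rho:=\int_0^\rho\bigl(b(s)P(z-s)+a(s)P(z-\xi-s)\bigr)\,ds .
\]
This quantity is nondecreasing in $\rho$.

\begin{theo}[Pointwise comparison]\label{thm:comp}
For $0\le\rho\le\rho_0$ and all $x_1\ge x_2\ge|x_3|$,
\[
\frac{35}{64}+\frac14e_1(x)+\int_1^\infty\Bigl(\frac{I_t}{t^2}+\varepsilon_t\Bigr)dt+B_\rho\le v(x).
\]
\end{theo}

We divide the proof into an explicit integration and two estimates. The function $I_t$ equals
\[
\begin{cases}
t^2(e_1-2t)&\text{for } t\le x_2,\\
t^2(e_1-2t)+tP(t-x_2)&\text{for } x_2\le t\le x_1,\\
e_3&\text{for } t\ge x_1 .
\end{cases}
\]
Integration gives
\[
\frac{35}{64}+\frac{e_1}4+\int_1^\infty\frac{I_t}{t^2}\,dt=q+T,\qquad
T:=\begin{cases}\displaystyle\int_{\max(1,x_2)}^{x_1}P(t-x_2)\,\frac{dt}t,&x_1\ge1,\\[1ex] \xi\,P(z),&x_1\le1.\end{cases}
\]
Put $\Gamma:=\frac14\bigl(x_1-\max(x_2,1)-1\bigr)_+^2$. By \eqref{id}, Theorem~\ref{thm:comp} follows from the next two lemmas.

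\begin{lem}\label{lem:err}
We have $\int_1^\infty\varepsilon_t\,dt\le(\mu-d(u))^2+\Gamma$.
\end{lem}

\begin{proof}
The third term of $\varepsilon_t$ is at most $\frac12(x_1-\max(x_2,1)-t)_+$, whose integral is $\Gamma$. The first two terms vanish if $x_3\ge0$, so let $x_3<0$.

Put $p:=|x_3|\min(x_1,1)\min(x_2,1)$ and $m:=\mu-d(u)$. Since $-\Pi_t/t^2\le p$ for $t\ge1$, these two terms contribute at most
\[
(p-\tfrac12)_+^2+\tfrac12(|x_3|-1)_+^2 .
\]
We may assume $p>\frac12$, as both summands vanish otherwise. If $x_2\ge1$, then $m\ge x_2+p-\frac32\ge(p-\frac12)+(|x_3|-1)_+$, which suffices.

If $x_2<1$, the second summand vanishes. Put $r:=\min(x_1,1)$, $s:=r-x_2\le u$ and $A:=\frac32-r\ge\frac r2$. From $d'=(y-1)/2$ we get $d(u)\le d(s)\le\frac32-\frac s2+\frac{s^2}4$. Hence
\[
rx_2\,(d(u)-x_2)\le r(r-s)\bigl(A+\tfrac s2+\tfrac{s^2}4\bigr)\le r^2A\le\tfrac12 .
\]
Since $|x_3|=m+d(u)-x_2$, it follows that $p-\frac12\le rx_2m\le m_+$.
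\end{proof}

\begin{lem}\label{lem:J}
For $0\le\rho\le\rho_0$, we have $T+B_\rho+\Gamma\le J(u,\mu)$.
\end{lem}

\begin{proof}
\textbf{Case 1:} $x_2\ge1$. Here
\[
B_\rho=0,\qquad T\le\int_0^u\frac{r^2+\mu r}{1+r}\,dr,\qquad J=\int_0^u(2K+\mu y)\,dr .
\]
By \eqref{y}, $y(r)\ge r/(1+r)$, and hence $2K(r)\ge r^2/(1+r)$. For $r\ge1$, \eqref{y} also gives
\[
2K(r)-\frac{r^2}{1+r}\ge r-\frac12-\frac1{1+r}\ge r-1 .
\]
Therefore $J-T\ge\frac12(u-1)_+^2\ge\Gamma$.

\medskip\noindent\textbf{Case 2:} $x_2\le1\le x_1$. We regard $\xi\ge0$, $z\in[0,1]$ and $\mu\ge0$ as independent variables. Since $P(r)=\mu r_++r_+^2$, we can write $J-T-B_\rho=\mu H_\rho+D$, where $\partial_zD=2H_\rho$ and
\[
H_\rho(\xi,z):=K(z+\xi)-\int_0^\xi\frac{z+r}{1+r}\,dr-\int_0^\rho\bigl(b(s)(z-s)_++a(s)(z-\xi-s)_+\bigr)ds .
\]
At $z=0$ we have $D\ge\Gamma$, by Case 1, and $\Gamma$ does not depend on $z$. It therefore suffices to prove $H_\rho\ge0$.

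\smallskip\noindent\textbf{Case 2a:} $z\le\frac14$. We prove the stronger inequality $H_{1/4}\ge0$. We have $H_{1/4}(0,z)=0$ and
\[
\partial_\xi H_{1/4}=y(u)-\frac u{1+\xi}+\int_0^{(z-\xi)_+}a .
\]
For $\xi\le z$, this equals $\frac{\xi u}{1+\xi}-\int_{z-\xi}^{z+\xi}a$. It is nonnegative, because \eqref{a} gives
\[
\int_{z-\xi}^{z+\xi}a\le\xi\bigl(z+\tfrac49\xi^2\bigr),\qquad\text{while}\qquad\frac u{1+\xi}\ge z+\tfrac35\xi .
\]
For $\xi\ge z$, we need $(1-z)/(1-y(u))\ge1+u-z$. By \eqref{y}, this follows from $\frac56(1-z)u\ge z$, which holds since $u\ge2z$ and $z\le\frac14$.

\smallskip\noindent\textbf{Case 2b:} $z\ge\frac14$. Put $\ell:=\log(1+\xi)$. Since $a+b\le1$,
\[
H_\rho\ge\tilde H(z):=K(z+\xi)-\xi+(1-z)\ell-\rho_0z+\tfrac12\rho_0^2 .
\]
If $\ell\ge0.7$, then \eqref{y} gives $\tilde H(z)\ge-\frac1{20}+\frac3{16}z+\frac12\rho_0^2>0$.

Let $\ell\le0.7$. From $H_{1/4}(\xi,\frac14)\ge0$ and $b\ge\frac34$ we obtain
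\[
\tilde H(\tfrac14)\ge\tfrac3{128}-\tfrac14\rho_0+\tfrac12\rho_0^2>0 .
\]
Moreover, $\tilde H'(z)\ge y(\frac14+\xi)-\ell-\rho_0$. This is nonnegative provided that
\begin{equation}\label{check}
\mathfrak s(\ell+\rho_0)\le e^\ell-\tfrac34\qquad(0\le\ell\le0.7).
\end{equation}
The right-hand side of \eqref{check} is at least $\ell+0.25$ and at least $2\ell-0.14$. At $\ell=0$, $0.4$ and $0.7$, formula \eqref{inv} bounds the left-hand side by $0.12$, $0.61$ and $1.24$, respectively. By convexity, the left-hand side lies below the first line on $[0,0.4]$ and below the second on $[0.4,0.7]$. This proves \eqref{check}.

\medskip\noindent\textbf{Case 3:} $x_1\le1$. Here $\Gamma=0$. Fix $z$ and $\mu$, put $\eta:=-\xi\in[0,z]$, and let
\[
\Phi(\eta):=J(z-\eta,\mu)+\eta P(z)-B_\rho .
\]
Then $\Phi(0)\ge0$, because $a+b=y'$. The derivative $P'$ is nondecreasing, and
\[
P(z)=\int_0^1(y'+a)(s)\,P'(z-s)\,ds .
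\]
Hence, for almost every $\eta$,
\begin{align*}
\Phi'(\eta)&\ge\int_0^1y'(s)\bigl(P'(z-s)-P'(z-\eta-s)\bigr)ds-\int_0^\rho a(s)\bigl(P'(z+\eta-s)-P'(z-s)\bigr)ds\\
&\ge\tfrac13\bigl(P(z)-P(z-\eta)\bigr)-\tfrac1{20}\bigl(P(z+\eta)-P(z)\bigr)\\
&\ge\bigl(\tfrac13-\tfrac3{20}\bigr)\eta\,(z+\mu)\ge0 .\qedhere
\end{align*}
\end{proof}

\section{The quasiconvex envelope}\label{sec:main}

We first prove the lower bound for $x_1=1$, that is, for $\lambda_1=\frac89$. Two translation inequalities then give the full range.

\begin{lem}\label{lem:base}
Let $\bar x=(1,1-\rho,1-\rho-\bar\mu)$ with $0\le\rho\le\rho_0$ and $0\le\bar\mu\le d(\rho)$. Then
\[
QV(\diag\bar x)\ge q(\bar x)+J(\rho,\bar\mu)=v(\bar x)-(d(\rho)-\bar\mu)^2 .
\]
\end{lem}

\begin{proof}
The entries of $\bar x$ are the signed singular values of $\bar X:=\diag\bar x$. We have $h(\bar X)\le3$ and $h(-\bar X)=1+\bar\mu\le4$. So Lemma~\ref{lem:det} applies for all $t\ge1$. Lemmas~\ref{lem:planar} and~\ref{lem:e2} apply for $t=1-s$ with $0\le s\le\rho$, and for these $t$,
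\[
(t-\bar x_2)(t-\bar x_3)=e_2(\bar X-G_t)=(\rho-s)(\rho-s+\bar\mu).
\]
By \eqref{a},
\[
\nu:=\frac14-\int_0^\rho\bigl((1-s)b(s)+5a(s)\bigr)ds\ge\frac14-\frac54\rho_0>0 .
\]
We add the following four inequalities:
\begin{itemize}
\item Lemma~\ref{lem:det}, integrated against $t^{-2}dt$ on $[1,\infty)$;
\item Lemma~\ref{lem:planar} at $t=1-s$, integrated against $b(s)\,ds$ on $[0,\rho]$;
\item Lemma~\ref{lem:e2} at $t=1-s$, integrated against $a(s)\,ds$ on $[0,\rho]$;
\item Jensen's inequality for the convex function $\nu h$.
\end{itemize}
Fubini's theorem applies because $X$ is bounded. The resulting integrand is
\[
\frac14e_1(x)+\int_1^\infty\Bigl(\frac{I_t}{t^2}+\varepsilon_t\Bigr)dt+B_\rho .
\]
Theorem~\ref{thm:comp} and $a+b=y'$ now yield
\[
\int V(X)\ge\tfrac{35}{64}+\tfrac14e_1(\bar x)+e_3(\bar x)+J(\rho,\bar\mu).
\]
Since $\bar x_1=1$, we have $e_3(\bar x)=e_2(\bar x)-e_1(\bar x)+1$. So the right-hand side is $q(\bar x)+J(\rho,\bar\mu)$.
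\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lemma~\ref{lem:upper} and $QW\le RW$ give the upper bound. For the lower bound, we may assume by isotropy that $F$ is diagonal. The hypotheses read $x_1\ge1$ and $u\le\rho_0$.

Suppose first that $\mu\le d(u)$. We have $V(X)=|X|^2-\frac94h(-X)+\frac{243}{64}$. The function $h$ is sublinear and $h(-I)=1$. Hence, for $\eta\ge0$ and all $X$,
\[
V(X+\eta I)\ge V(X)+2\eta\tr X+3\eta^2-\tfrac94\eta .
\]
The added terms are affine, so $QV$ satisfies the same inequality. The polynomial $v$ satisfies it with equality, and $u$ and $\mu$ are unchanged by the translation. Taking $\eta=x_1-1$ in combination with Lemma~\ref{lem:base}, we obtain $QV\ge v-(d(u)-\mu)^2$ at $\diag(x)$.

Suppose now that $\mu>d(u)$. Write $F=F_0+\tau A$, where $\tau>0$, $A:=\diag(0,0,1)$ and
\[
F_0:=\diag\bigl(\lambda_1,\lambda_2,\delta(\lambda_1-\lambda_2)-\lambda_2\bigr).
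\]
By the first part, $QW(F_0)=W(F_0)$. Since $h(A)=1$, every matrix $F'$ satisfies
\[
W(F'+\tau A)\ge W(F')+2\tau F'_{33}+\tau^2-2\tau ,
\]
with equality at $F'=F_0$. Taking envelopes gives $QW(F)\ge W(F)$.
\end{proof}

\begin{cor}
In the range of the Main Theorem, $QW(F)=W(F)$ if and only if $\lambda_2+\lambda_3\ge\delta(\lambda_1-\lambda_2)$. The function $QW$ is not semialgebraic.
\end{cor}

\begin{proof}
The first assertion is immediate from \eqref{formula}. If $QW$ were semialgebraic, then so would be the set where $QW<W$. Restricting to $\diag(1,1-u,\lambda_3)$, the function $\delta$ would be semialgebraic on $[0,\frac1{10}]$. By \eqref{delta}, the logarithm would then be semialgebraic on an interval, which is false.
\end{proof}

\begin{exa}
For uniaxial compression and $|t|\le1$,
\[
QW(\diag(1,1,t))=\begin{cases}(1-t)^2,&t\ge\frac13,\\[.5ex] \frac89-\frac43t,&t\le\frac13.\end{cases}
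\]
For $\diag(1,0.9,t)$, the homogeneous state ceases to be optimal below $t=\delta(0.1)-0.9\approx0.386$.
\end{exa}

\section{Concluding remarks}\label{sec:end}

The Main Theorem does not cover $\lambda_1<\frac89$ or $\lambda_1-\lambda_2>\frac1{10}$. By Lemma~\ref{lem:upper}, the right-hand side of \eqref{formula} is an upper bound for $QW$ at every matrix. It is not the envelope everywhere. At $F=0$ it equals $\frac{11}9$, whereas laminating the matrices $\diag(\pm1,\pm1,0)$ gives $QW(0)\le1$.

The value $\frac89$ is the level at which the weight $a$ vanishes at $s=0$. The value $\frac1{10}$ was chosen to keep the estimates short and is not claimed to be optimal. We expect \eqref{formula} to hold whenever $2\lambda_2\ge\delta(\lambda_1-\lambda_2)$, but we have no proof of this. The obstacle for large $\lambda_1-\lambda_2$ is that the laminate leaves the region in which the integrand of Lemma~\ref{lem:det} equals the determinant.

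\end{document}
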